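\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[One Score for Every User]{One Score for Every User:\\ Regulating Algorithms Through Their Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A regulator can enforce a fairness standard by auditing algorithms, or she can control the data and let firms do as they like. Liang, Lu, Mu and Okumura show that the second policy can match the first when the decision is binary and the regulator knows the firm's preferences. We show that she does not need to know them. Suppose there are two groups, group identity is observed, and the outcome is binary. Take any collection of bounds on differences or ratios of group errors that uninformed decisions satisfy. Then there is one score from which \emph{every} firm, whatever its decision set, loss function and weights on the groups, voluntarily builds the best algorithm that satisfies all the bounds. The score solves a constrained least-squares problem. It follows that, when fairness is judged by the worst case across firms, releasing a score is as good as dictating each firm's algorithm. None of the hypotheses can be dropped. With any number of groups and known weights, the result survives exactly for one fairness metric, and within a factor of two in disparity for all metrics at once.
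\end{abstract}

\maketitle

\section{Introduction}

Suppose a credit bureau supplies records to thousands of lenders, and the law limits how far each lender's approval rates and error rates may differ between Red and Blue applicants. The law can be enforced by auditing every lender's algorithm. Alternatively, the records can be altered once, at the bureau, and the lenders left to do whatever is most profitable. The second policy is far less intrusive, but it looks much blunter. Prime and subprime lenders use different cutoffs. Some lenders choose among many loan sizes, and some care more about one group of customers than the other. The regulator observes none of this, and all lenders receive the same data.

\citet{LLMO}, henceforth LLMO, formalize this comparison between \emph{algorithm design} and \emph{input design}. They show that by garbling the inputs of an accuracy-minded agent, a designer can implement any feasible outcome that the agent prefers to having no information. Their garbling replaces the data with a recommendation tailored to that agent. The argument needs a binary decision, and it needs a designer who knows the agent's preferences. LLMO leave open what input design can achieve with more decisions, and when preferences are unknown or one policy must serve many agents. The latter case is the one in which regulating data is most attractive.

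This paper shows that, in the standard setting for risk scores, the designer's ignorance costs nothing. There are two groups, the designer observes group identity, and the outcome is binary.\footnote{The outcome may also be real-valued if losses depend only on its conditional mean, as with squared error.} A \emph{regulation} is any collection of linear comparisons between the groups' errors, each measured with a loss function of the designer's choosing. It can include approximate statistical parity, the four-fifths rule, approximate equalized odds and approximate equality of misclassification rates, separately or all together. For a decision with several levels, the regulation applies at every cutoff. We say that a garbling \emph{replaces} the regulation for an agent if, given the garbled data and no constraints, he chooses the best algorithm that he could have used on the raw data while obeying the regulation.

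Our main result, Theorem \ref{thm:main}, says that one garbling replaces the regulation for all agents if and only if accepting everyone and rejecting everyone are both lawful. Necessity is immediate, since some agents take these decisions whatever they are told. The sufficiency half also identifies the garbling. It is the score with the smallest mean squared error among scores whose cutoff rules are all lawful.

The theorem has a consequence that mentions no regulation (Corollary \ref{cor:class}). Imagine a designer who observes every agent's preferences and dictates his algorithm, allowing a constant decision to agents who want one. There is a single score under which every agent does at least as well, and under which the worst disparity across agents is no larger, for every way of measuring errors.

Results of this kind were known for \emph{exact} statistical parity and \emph{exact} equalized odds, where the data can be stripped of the information that an unlawful algorithm would need. That approach cannot work for regulations that tolerate some disparity (Example \ref{ex:safe}). Our score generally permits unlawful algorithms, and the point is that no agent wants them. The proof rests on a geometric fact: under any regulation, the set of efficient algorithms does not depend on how the groups are weighted. This forces the regulated optima of different agents to be nested, so that they can be realized as cutoffs of one score.

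We then map the limits of the result. It fails if group identity is unavailable, if there are three groups, or if there are three outcomes and arbitrary losses (Proposition \ref{prop:limits}). Much of it can be recovered when the designer knows a little more. With any number of groups and known weights, input design is without loss for any regulation based on one metric. For all metrics at once, it matches the accuracy of any policy while at most doubling the worst disparity (Theorem \ref{thm:many}). If the loss function is known and only the weights are not, group identity is unnecessary under a condition like LLMO's (Proposition \ref{prop:blind}).

\subsection{Related Literature}

\subsubsection{Information Design}
As in LLMO, the designer's problem is one of Bayesian persuasion \citep{KG}. \citet{KMZL} show that when a receiver has a binary action and a private threshold, one experiment can replicate any mechanism that elicits the threshold; see also \citet{KZ} on persuasion and delegation. That equivalence preserves the receiver's payoff and his overall probability of acting. It does not control how actions and errors are divided between groups, which is what a regulation restricts. We use the familiar correspondence between signals and integrated quantile functions \citep{Blackwell,GK}.

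\subsubsection{Fair Scores and Representations}
The idea of repairing data once for all users appears in \citet{Zemel} and \citet{Feldman}. The closest results concern exact parity. Under exact statistical parity, the best score matches quantiles across groups \citep{Chzhen,LeGouic}, and its cutoffs are optimal for every cost of error \citep{GSC}. \citet{SY} show, for any number of groups, that the quantile signal is the best privacy-preserving signal in all decision problems that depend on the posterior mean; see also \citet{HST}. Under exact equalized odds, the attainable error rates form the intersection of the groups' ROC regions \citep{HPS}. Theorem \ref{thm:main} passes from these exact cases to every tolerance and every combination of criteria.

\citet{DG} study exact parity without group identity. They show that least-squares regression solves all the classification problems precisely when the optimal classifiers are nested, and that nesting can fail. We borrow their passage from nested classifiers to a score. Our contribution is to prove nesting for all regulations, and to show that the score works for all weights.

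\subsubsection{Optimal Fair Algorithms}
For a given loss function, the optimal algorithm under a disparity bound is characterized by \citet{MW} and \citet{ZCD}, among others. \citet{RV} design calibrated scores that lead a lender with a given cutoff to equalize error rates, and \citet{Charpentier} impose parity on a score at finitely many cutoffs. The omnipredictors of \citet{HLRY} serve many losses and constraints, but each user must impose the constraints himself. Here the user faces no constraint.

\section{Framework}

\subsection{Setup and Notation}
Each individual has a covariate vector $X$ in a finite set, an outcome $Y$ in a finite subset of $[0,1]$, and a group $G\in\{r,b\}$. Every covariate value and each group has positive probability. Write $p_g=\PP(G=g)$, let $\E_g$ denote expectation within group $g$, and let $\pi_g=\E_g[Y]$ and $m(x)=\E[Y\mid X=x]$. Unless we say otherwise, $G$ is one of the covariates.

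An \emph{agent} has a finite decision set $\mathcal D\subset\R$, a loss function
\begin{equation}\label{eq:loss}
\ell(d,y)=\kappa(d)-h(d)\,y+\psi(y),\qquad h \text{ nondecreasing},
\end{equation}
and positive weights $\alpha=(\alpha_r,\alpha_b)$ that sum to one. When $Y$ is binary, \emph{every} loss function has this form once decisions are listed in order of $\ell(d,0)-\ell(d,1)$. An \emph{algorithm} $a$ is a possibly random map from inputs to decisions. If it produces the decision $D$, the error of group $g$ is $e_g^\ell(a)=\E_g[\ell(D,Y)]$. The agent minimizes $\sum_g\alpha_ge_g^\ell(a)$. He is \emph{utilitarian} if $\alpha=p$.

An algorithm is \emph{binary} if $\mathcal D=\{0,1\}$, where $1$ means accept. We identify it with its acceptance probabilities $a(x)$. The \emph{constant algorithms} are $a\equiv0$ and $a\equiv1$. The \emph{threshold agent} $(\alpha,c)$, for $c\in\R$, has a binary decision and the loss $d(c-y)$. He maximizes the \emph{gain} $\sum_g\alpha_g\E_g[a(X)(Y-c)]$.

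\subsection{Regulations}
A \emph{fairness loss} is a function $\lambda(d,y)$, for $d\in\{0,1\}$, that is affine in $y$. This is no restriction when $Y$ is binary. It need not be related to any agent's loss.

\begin{definition}
A \emph{comparison} is a constraint on binary algorithms of the form
\[
\sigma\, e_g^\lambda(a)-\sigma' e_{g'}^\lambda(a)\le\delta ,
\]
where $g\ne g'$, $\lambda$ is a fairness loss, $\delta\in\R$, and $\sigma,\sigma'\geq0$ are not both zero. A \emph{regulation} is any collection of comparisons, finite or infinite. A binary algorithm \emph{complies} if it satisfies them all. A general algorithm complies if each of its \emph{cutoff rules} $\one\{D>d\}$, for $d\in\mathcal D$ below the highest decision, complies.
\end{definition}

\begin{example}[Selection Rates]
Let $\lambda(d,y)=d$. Taking $\sigma=\sigma'=1$ bounds the difference in acceptance rates, and $\delta=0$ then gives statistical parity. Taking $(\sigma,\sigma',\delta)=(4/5,1,0)$ in both directions gives the four-fifths rule.
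\end{example}

\begin{example}[Error Rates]
Let $Y$ be binary. The false positive rate of group $g$ is $e_g^\lambda/(1-\pi_g)$ for $\lambda=d(1-y)$. Its false negative rate is $e_g^\lambda/\pi_g$ for $\lambda=(1-d)y$. Bounds on differences or ratios of these rates are comparisons.
\end{example}

\begin{example}[Accuracy]
Let $Y$ be binary and $\lambda=\one\{d\ne y\}$. The requirement $|e_r^\lambda-e_b^\lambda|\le\delta$, which bounds LLMO's measure of unfairness, is a pair of comparisons.
\end{example}

The constant algorithms satisfy the first two kinds of requirement at every tolerance. They satisfy the third when $\delta\ge|\pi_r-\pi_b|$.

\subsection{Input Design}
A \emph{garbling} $T$ is a random variable generated from $X$ and independent noise. The designer chooses $T$ knowing the distribution of $(X,Y,G)$, but nothing about the agent. The agent observes only $T$ and may use any algorithm.

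\begin{definition}
A garbling $T$ \emph{replaces} a regulation for an agent if one of his optimal algorithms based on $T$ complies, and is at least as good for him as every compliant algorithm based on $X$.
\end{definition}

\begin{definition}
A \emph{compliant score} is a garbling $S$ with values in $[0,1]$ such that $\one\{S>c\}$ complies for every $c\in\R$. A \emph{least-squares score} minimizes $\E[(S-Y)^2]$ among compliant scores.
\end{definition}

\section{Replacing Regulation with a Score}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
For every regulation, the following are equivalent.
\begin{itemize}
\item[(a)] Both constant algorithms comply.
\item[(b)] Some garbling replaces the regulation for every agent.
\item[(c)] A least-squares score exists, and every least-squares score replaces the regulation for every agent.
\end{itemize}
Moreover, for any weights $\alpha$ and all but countably many $c$, the optimal algorithm of the threshold agent $(\alpha,c)$ based on a least-squares score is almost surely unique.
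\end{theorem}

The last sentence says that the result does not rest on favorable tie-breaking. With finitely many comparisons, the score constructed in the proof takes finitely many values and is found by linear programming.

\begin{example}\label{ex:score}
The groups have equal size. The risk $m(X)$ is equally likely to be $0.9$ or $0.7$ in group $r$, and $0.3$ or $0.1$ in group $b$. Acceptance rates may differ by at most $1/4$. A least-squares score assigns each individual, with equal probabilities, to one of two marked cells:
\[
\begin{array}{lccccc}
\toprule
\text{Score} & 0.9 & 0.6 & 0.5 & 0.4 & 0.1\\
\midrule
\text{Group } r,\ \text{risk } 0.9 & \bullet&\bullet&&&\\
\text{Group } r,\ \text{risk } 0.7 & &&\bullet&\bullet&\\
\text{Group } b,\ \text{risk } 0.3 & &\bullet&\bullet&&\\
\text{Group } b,\ \text{risk } 0.1 & &&&\bullet&\bullet\\
\bottomrule
\end{array}
\]
Agents with different weights assign different risks to the middle three columns, but they all rank the columns in the same way. Each accepts an initial block of columns, and this block is his regulated optimum.
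\end{example}

The next example shows why the score must rely on incentives.

\begin{example}\label{ex:safe}
The risk is equally likely to be $0.9$ or $0.5$ in group $r$, and $0.7$ or $0.3$ in group $b$. Acceptance rates may differ by at most $1/2$. Every rule $\one\{m(X)>c\}$ complies. A garbling that replaces the regulation for the thresholds $0.4$, $0.6$ and $0.8$ must therefore reveal the risk, and hence the group. It then permits the unlawful rule that accepts exactly group $r$. So an input on which \emph{every} algorithm complies cannot replace this regulation.
\end{example}

\subsection{Key Property: Efficiency Does Not Depend on the Weights}
Fix a regulation that the constant algorithms satisfy. Call a binary algorithm \emph{efficient for $\alpha$} if it is the regulated optimum of some threshold agent with weights $\alpha$.

\begin{proposition}\label{prop:weights}
An algorithm that is efficient for some weights is efficient for all weights.
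\end{proposition}

Here is the idea. Summarize a binary algorithm by its \emph{profile} $z=(z_r,z_b)$, where
\[
z_g=(q_g,t_g)=\big(\E_g[a(X)],\ \E_g[a(X)Y]\big).
\]
A comparison takes the form $\sigma_r\,\phi\cdot z_r-\sigma_b\,\phi\cdot z_b\le\delta$, with the \emph{same} vector $\phi\in\R^2$ for both groups. Because $G$ is observed, the limits imposed by the data have this form too, with one coefficient equal to zero. The agent's objective also applies a common vector to both groups. Eliminating that vector from his first-order conditions leaves the statement that a positive combination of the binding $\phi$'s is zero. This statement does not involve the weights. The constant algorithms ensure that, as the weights vary, the supporting objective never turns from rewarding good outcomes to penalizing them.

Now suppose that one efficient algorithm accepted more of group $r$ than another, and less of group $b$. Under suitable weights the two would accept equally many people. Both are efficient for those weights, so they would be equally accurate as well, and this can happen only through a tie. Apart from ties, then, the efficient algorithms raise both groups' acceptance rates together. The score records the order in which individuals are accepted along this path. Since the path is efficient for every agent, every agent's posterior mean declines along it, and no one gains by departing from a cutoff.

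\subsection{Comparing Input Design and Algorithm Design}
For a set $M$ of binary algorithms, let $\Delta_\lambda(M)$ be the largest gap between two groups' errors, under the fairness loss $\lambda$, across the members of $M$.\footnote{If there is no largest gap, take the supremum.}

\begin{corollary}\label{cor:class}
Let $M$ be any set of binary algorithms that contains both constants. There is a score on which every agent has an optimal algorithm with two properties.
\begin{itemize}
\item[(a)] It is at least as good for him as any algorithm whose cutoff rules lie in $M$.
\item[(b)] Each of its cutoff rules satisfies every comparison that holds throughout $M$. In particular, $|e_r^\lambda-e_b^\lambda|\le\Delta_\lambda(M)$ for every $\lambda$.
\end{itemize}
\end{corollary}

The set $M$ could be a list of approved algorithms. It could also be the set of algorithms that a fully informed designer assigns to the various agents, with no regard for incentives. A designer who values the agents' accuracy and judges fairness by the worst case therefore gains nothing from observing preferences or from controlling algorithms. This is the analogue, for a population of agents, of LLMO's order of fairness-accuracy dominance.

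\begin{corollary}\label{cor:frontier}
Let $S$ be a least-squares score. For every decision set and loss function \eqref{eq:loss}, the error pairs of algorithms based on $S$ and the error pairs of compliant algorithms based on $X$ have the same Pareto frontier.
\end{corollary}

One garbling thus reproduces the regulated Pareto frontier for all loss functions at once. It also follows from Theorem \ref{thm:main} that banning a covariate never helps when $G$ is available. A least-squares score built from more covariates enforces the same regulation and serves every agent at least as well.

\section{Limits of the Result}

\begin{proposition}\label{prop:limits}
In each of the following settings, there are data and a regulation, satisfied by both constant algorithms, that no garbling replaces for all utilitarian agents with binary decisions.
\begin{itemize}
\item[(a)] There are two groups and $Y$ is binary, but $X$ does not reveal $G$.
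\item[(b)] There are three groups, $Y$ is binary, and $X$ reveals $G$.
\item[(c)] There are two groups and $X$ reveals $G$, but $Y$ has three values and losses are unrestricted.
\end{itemize}
\end{proposition}

Part (a) is the failure of nesting found by \citet{DG}, and part (c) reflects the absence of a most informative private signal in \citet{SY}. We give short examples for completeness. Part (a) adds to LLMO's case for letting the designer use group identity: access to it is what allows one data policy to stand in for all audits.

\section{Extensions}

\subsection{More than two groups}
Let there be any finite number of groups, with $G$ among the covariates. A comparison may involve any two of them. We now suppose that the designer knows the weights, for instance because agents are utilitarian. Decision sets and loss functions remain unknown.

\begin{theorem}\label{thm:many}
Fix positive weights $\alpha$.
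\begin{itemize}
\item[(a)] If all comparisons in a regulation use the same fairness loss, and both constant algorithms comply, then one garbling replaces the regulation for every agent with weights $\alpha$.
\item[(b)] Let $M$ be any set of binary algorithms that contains both constants. There is a garbling on which every agent with weights $\alpha$ has an optimal algorithm that is at least as good as any algorithm with cutoff rules in $M$, and whose cutoff rules satisfy
\[
|e_g^\lambda-e_{g'}^\lambda|\le(2-\alpha_g-\alpha_{g'})\,\Delta_\lambda(M)\qquad\text{for all }\lambda\text{ and all }g\neq g'.
\]
\end{itemize}
\end{theorem}

Part (a) covers the four-fifths rule and approximate equal opportunity. Its proof is a lattice argument in the manner of \citet{Topkis}. The factor in part (b) is one for two groups, and it stays below two however many groups there are. We obtain it by applying the two-group theory to each group paired with the population average.

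\subsection{Covariates that do not reveal group identity}
Return to two groups and binary decisions, but let $X$ and $Y$ be arbitrary finite random variables. Suppose that one known loss function, now unrestricted, is used by the agents and in all comparisons. This is LLMO's model with unknown weights.

\begin{proposition}\label{prop:blind}
Suppose some algorithm complies, and every point on the Pareto frontier of the compliant error pairs gives each group an error no larger than either constant algorithm does. Then one garbling replaces the regulation for all weights.
\end{proposition}

The hypothesis is LLMO's condition that the agent prefer the outcome to no information, imposed for all weights.

\section{Conclusion}
For two groups and a one-dimensional outcome, a designer who observes group identity can enforce any regulation that permits uninformed decisions by releasing one score. She needs to know nothing about its users, and they lose nothing relative to direct regulation.

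Three questions remain. We do not know the best factor in Theorem \ref{thm:many}(b), or what can be guaranteed when there are many groups and the weights are unknown as well. Our equivalence judges fairness by the worst case across agents, and a designer who averages over agents may still gain from controlling algorithms. Finally, our agents may weight the groups unequally but apply one loss function to both. Example \ref{ex:safe} shows that protection against prejudiced agents must sometimes cost the others accuracy, and it would be useful to know how much.

\appendix

\section{Proofs for Section 3}

\subsection{Comparative Sets}
Fix $\pi_r,\pi_b\in[0,1]$. Write $z=(z_r,z_b)$ with $z_g=(q_g,t_g)\in\R^2$, and let $o=((1,\pi_r),(1,\pi_b))$. A \emph{comparative half-space} is a set
\begin{equation}\label{eq:half}
\{z:\ \sigma_r\,\phi\cdot z_r-\sigma_b\,\phi\cdot z_b\le\delta\},
\end{equation}
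where $\phi\in\R^2$ and $\sigma_r,\sigma_b\ge0$ are not both zero. Any linear inequality on $z_r$ alone, or on $z_b$ alone, has this form. A set $K$ is \emph{comparative} if it is an intersection of comparative half-spaces, contains $0$ and $o$, and all its points satisfy
\begin{equation}\label{eq:box}
0\le t_g\le q_g,\qquad 0\le\pi_g-t_g\le1-q_g\qquad(g=r,b).
\end{equation}
Such a set is compact and convex. Fix one for the rest of this subsection.

For nonnegative weights $\alpha$ that sum to one, write $z_\alpha=(q_\alpha,t_\alpha)=\alpha_rz_r+\alpha_bz_b$ and
\[
R_\alpha(Q)=\max\{t_\alpha:\ z\in K,\ q_\alpha=Q\},\qquad Q\in[0,1].
\]
Write $R_g$ for $R_\alpha$ when all weight is on group $g$. Each $R_\alpha$ is concave and upper semicontinuous, hence continuous. A point $z\in K$ is \emph{$\alpha$-efficient} if $t_\alpha=R_\alpha(q_\alpha)$. It is \emph{$(\alpha,c)$-optimal} if it maximizes $t_\alpha-cq_\alpha$ over $K$. Optimal points are efficient. By \eqref{eq:box}, $R_\alpha(0)=0$ and $R_\alpha(Q)\le\min\{Q,R_\alpha(1)\}$. So each point of the graph of $R_\alpha$ has a supporting line with slope in $[0,1]$, and every $\alpha$-efficient point is $(\alpha,c)$-optimal for some $c\in[0,1]$.

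\begin{lemma}\label{lem:swap}
Let $\alpha,\beta$ be positive weights. If $z,w\in K$ satisfy $z_\beta=w_\beta$ and $z$ is $(\alpha,c)$-optimal, then $w$ and $(w_r,z_b)$ are $(\alpha,c)$-optimal points of $K$.
\end{lemma}

\begin{proof}
We have $w-z=(\beta_bv,-\beta_rv)$ for some $v\in\R^2$. Moving from $z$ to $(w_r,z_b)$, to $(z_r,w_b)$, or to $w$ changes the left side of \eqref{eq:half} by $\sigma_r\beta_b\,\phi\cdot v$, by $\sigma_b\beta_r\,\phi\cdot v$, or by their sum. These numbers have a common sign. So every comparative half-space containing $z$ and $w$ contains both swapped points, which therefore lie in $K$.

Let $\theta=(-c,1)$. The same three moves change the objective by $\alpha_r\beta_b\,\theta\cdot v$, by $-\alpha_b\beta_r\,\theta\cdot v$, or by their sum. Neither of the first two can be positive, so $\theta\cdot v=0$.
\end{proof}

\begin{lemma}\label{lem:weights}
If $z$ is $\alpha$-efficient for some positive $\alpha$, then it is $\beta$-efficient for all nonnegative $\beta$.
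\end{lemma}

\begin{proof}
Let $s=q_\alpha$. If $s\in\{0,1\}$, then $z\in\{0,o\}$ by \eqref{eq:box}, and these points are efficient for all weights. Assume $0<s<1$.

\emph{Step 1: Polytopes.} The set $K$ is the intersection of countably many of its defining half-spaces. Define $K_n$ by the first $n$ of them, each with $\delta$ raised by $1/n$, together with $0\le q_g\le1$ and $|t_g|\le2$. The polytopes $K_n$ decrease to $K$. All their defining inequalities have the form \eqref{eq:half}, and $o/2$ satisfies each of them strictly. Let $z^n$ maximize $t_\alpha$ over $K_n$ subject to $q_\alpha=s$.

Index by $j$ the inequalities that bind at $z^n$. By linear programming duality, there are a vector $\theta=(-c,1)$ and multipliers $\mu_j\ge0$, necessarily not all zero, such that
\[
\alpha_r\theta=\sum_j\mu_j\sigma_r^j\phi^j,\qquad \alpha_b\theta=-\sum_j\mu_j\sigma_b^j\phi^j .
\]
For positive $\beta$, put $\omega_j(\beta)=\beta_b\sigma_r^j+\beta_r\sigma_b^j>0$. Eliminating $\theta$ gives $\sum_j\mu_j\omega_j(\alpha)\phi^j=0$. Define
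\[
\mu_j(\beta)=\mu_j\frac{\omega_j(\alpha)}{\omega_j(\beta)},\qquad
\nu_r=\sum_j\mu_j(\beta)\sigma_r^j\phi^j,\qquad
\nu_b=-\sum_j\mu_j(\beta)\sigma_b^j\phi^j .
\]
Then $\beta_b\nu_r-\beta_r\nu_b=\sum_j\mu_j\omega_j(\alpha)\phi^j=0$. So $\nu_g=\beta_g\theta(\beta)$ for both groups, where $\theta(\beta)=\nu_r+\nu_b$. Adding up the binding inequalities with the multipliers $\mu_j(\beta)$ yields
\begin{equation}\label{eq:support}
\theta(\beta)\cdot w_\beta\le\theta(\beta)\cdot z^n_\beta\qquad\text{for all }w\in K_n,
\end{equation}
with strict inequality at $w=o/2$. Hence $\theta(\beta)\ne0$.

The second coordinate of $\theta(\beta)$ cannot vanish. If it did, $z^n$ would maximize or minimize $q_\beta$ over $K_n$. But $0,o\in K_n$, and $0<q^n_\beta<1$ because $(q_r^n,q_b^n)\in[0,1]^2$ is neither $(0,0)$ nor $(1,1)$. This coordinate is continuous in $\beta$ and equals one at $\beta=\alpha$, so it is always positive. By \eqref{eq:support}, $z^n$ maximizes $t_\beta$ among points of $K_n$ with the same $q_\beta$. Since $K\subseteq K_n$, we get $t_\beta^n\ge R_\beta(q^n_\beta)$ for every positive $\beta$.

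\emph{Step 2: Limits.} Let $z^\infty\in K$ be a limit point of $(z^n)$. By continuity of $R_\beta$, it is $\beta$-efficient for every positive $\beta$. In particular it is $\alpha$-efficient with $q^\infty_\alpha=s$, so $z^\infty_\alpha=z_\alpha$. Given a positive $\beta$, the point $z^\infty$ is $(\beta,c)$-optimal for some $c\in[0,1]$. By Lemma \ref{lem:swap}, with the roles of the weights exchanged, so is $z$. Finally, if $\beta$ has a zero entry, approximate it by positive weights and pass to a subsequence along which the thresholds in $[0,1]$ converge. Optimality is preserved in the limit.
\end{proof}

\begin{lemma}\label{lem:monotone}
Fix positive $\alpha$. For all but countably many $c\in\R$, there is a unique $(\alpha,c)$-optimal point $z(c)$. On this set of thresholds, each $q_g(c)$ is nonincreasing and $t_g(c)=R_g(q_g(c))$.
\end{lemma}

\begin{proof}
Call $c$ \emph{generic} if $R_\alpha(Q)-cQ$ has a unique maximizer. Only countably many $c$ are not generic. Let $z,w$ be optimal for a generic $c$. Then $z_\alpha=w_\alpha$. By Lemma \ref{lem:swap}, $(w_r,z_b)$ is optimal too, so it has the same aggregate as $z$. This gives $w_r=z_r$, and then $w=z$. The identity $t_g(c)=R_g(q_g(c))$ follows from Lemma \ref{lem:weights}.

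Let $c<c'$ be generic, so that $q_\alpha(c)\ge q_\alpha(c')$. Suppose $q_g(c)<q_g(c')$ for one group. The reverse strict inequality then holds for the other group, so $q_\beta(c)=q_\beta(c')$ for some positive $\beta$. Both points are $\beta$-efficient by Lemma \ref{lem:weights}, so $z(c)_\beta=z(c')_\beta$. By Lemma \ref{lem:swap}, $z(c')$ is $(\alpha,c)$-optimal. This contradicts uniqueness.
\end{proof}

\subsection{Garblings and Obedience}
The next two lemmas hold for any number of groups.

\begin{lemma}\label{lem:rank}
For each $g$, let $R_g$ be a continuous concave function on $[0,1]$ such that every point of its graph is the group-$g$ profile of some binary algorithm. Then there is a garbling $U$, uniform on $(0,1)$ within each group, such that $\one\{U\le q\}$ has group-$g$ profile $(q,R_g(q))$ for all $g$ and $q$.
\end{lemma}

\begin{proof}
We use the theorem of \citet{Blackwell} and \citet{Strassen} in the following form \citep[Theorems 3.A.4 and 3.A.5]{SS}. Let $A$ and $B$ be integrable random variables with nonincreasing quantile functions $\rho_A$ and $\rho_B$. If $\int_0^q\rho_A\le\int_0^q\rho_B$ for all $q$, with equality at $q=1$, then they can be coupled so that $\E[B\mid A]=A$.

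Take $A=R_g'(U)$ with $U$ uniform, and let $B$ be distributed as $m(X)$ in group $g$. The hypothesis holds because $\int_0^q\rho_B$ is the largest $t_g$ attainable with $q_g=q$, while $R_g(0)=0$ and $R_g(1)=\pi_g$. Given the coupling, draw $U$ conditional on $A$ and, independently, $X$ conditional on $m(X)=B$. Then $\E_g[m(X)\mid U]=R_g'(U)$. Since $X$ reveals $G$, the conditional laws of $U$ given $X$ define a garbling, and $\E_g[Y\one\{U\le q\}]=R_g(q)$.
\end{proof}

For positive weights $\alpha$, write $\E_\alpha=\sum_g\alpha_g\E_g$, and let $\PP_\alpha$ be the corresponding probability.

\begin{lemma}\label{lem:obey}
Let $V$ be an atomless garbling with values in $[0,1]$, and let $a_s=\one\{V\le s\}$. Suppose that all the points $(\E_\alpha[a_s],\E_\alpha[a_sY])$ lie on the graph of a continuous concave function $R$ on $[0,1]$. Put $W(c)=\max_Q\{R(Q)-cQ\}$.
\begin{itemize}
\item[(a)] Every agent with weights $\alpha$ has an optimal algorithm based on $V$ whose cutoff rules are among the $a_s$. It is at least as good as any algorithm based on $X$ whose cutoff rules have gain at most $W(c)$ at every threshold $c$.
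\item[(b)] For all but countably many $c$, the optimal algorithm of the threshold agent $(\alpha,c)$ based on $V$ is almost surely unique.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q(s)=\PP_\alpha(V\le s)$. Under $\PP_\alpha$, the variable $Q(V)$ is uniform, and $\{V\le s\}=\{Q(V)\le Q(s)\}$ almost surely. Since $\E_\alpha[Y\one\{V\le s\}]=R(Q(s))$ for all $s$, we have $\E_\alpha[Y\mid V]=R'(Q(V))$, which is nonincreasing in $V$. It is optimal for the threshold agent to accept exactly when this exceeds $c$. That rule is $a_{s(c)}$ for a nonincreasing function $s(c)$, and its gain is $W(c)$. It is unique unless $R'=c$ on a set of positive measure, which proves (b).

Now take any agent. Let $\underline\kappa$ be the lower convex envelope of the points $(h(d),\kappa(d))$. Its vertices come from decisions $d_0<\dots<d_J$, with values $h_j=h(d_j)$ satisfying $h_0<\dots<h_J$. Its slopes are $c_1<\dots<c_J$. For every decision $d$,
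\[
\ell(d,y)\ \ge\ \underline\kappa(h(d))-h(d)y+\psi(y)
=\ell(d_0,y)-\sum_{j=1}^J\int_{h_{j-1}}^{h_j}(y-c_j)\,\one\{h(d)>\tau\}\,d\tau ,
\]
with equality at $d_0,\dots,d_J$. For $h_0\le\tau<h_J$, the rule $\one\{h(D)>\tau\}$ is a cutoff rule of $D$. So if all cutoff rules of an algorithm have gain at most $W(c)$ at every $c$, its loss is at least
\[
\E_\alpha[\ell(d_0,Y)]-\sum_{j=1}^J(h_j-h_{j-1})\,W(c_j).
\]
This bound applies, in particular, to every algorithm based on $V$. It is attained by choosing $d_j$, where $j$ is the number of indices $i$ with $V\le s(c_i)$. The cutoff rules of this algorithm are the $a_{s(c_i)}$ and possibly the constants $a_0$ and $a_1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:weights}}
Let $K$ be the set of profiles of compliant binary algorithms. Since $X$ reveals $G$, the profiles of all binary algorithms form a product of two convex polygons. This product is an intersection of comparative half-spaces and satisfies \eqref{eq:box}.

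For a fairness loss $\lambda$, write $\lambda(1,y)-\lambda(0,y)=\phi_1+\phi_2y$. Then $e_g^\lambda=\E_g[\lambda(0,Y)]+\phi\cdot z_g$. So each comparison is a comparative half-space, after replacing $\phi$ by $-\phi$ if the groups appear in the opposite order. The constant algorithms have profiles $0$ and $o$. Hence $K$ is comparative, and Lemma \ref{lem:weights} applies. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Clearly (c) implies (b). The threshold agents with $c=-1$ and $c=2$ strictly prefer to accept everyone and to reject everyone, respectively, under any garbling. So (b) implies (a). Now assume (a), and let $K$ be the comparative set just defined.

\emph{Step 1: A score whose cutoffs are all optimal.} Apply Lemma \ref{lem:monotone} with $\alpha=p$. By \eqref{eq:box}, $z(c)=o$ for $c<0$ and $z(c)=0$ for $c>1$. Let $U$ be given by Lemma \ref{lem:rank} for the functions $R_r,R_b$ of $K$, and put
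\[
S^*=\sup\{c\text{ generic}:\ U<q_G(c)\}.
\]
Then $S^*\in[0,1]$. For every $c$, we have $\{S^*>c\}=\{U<q_G(c+)\}$, where the limit is taken through generic $c'\downarrow c$. The profile of this rule is $\lim_{c'\downarrow c}z(c')$, which lies in $K$ and is $(p,c)$-optimal. In particular, $S^*$ is a compliant score.

\emph{Step 2: Least squares.} Any $S$ with values in $[0,1]$ satisfies
\[
\E[(S-Y)^2]=\E[Y^2]-2\int_0^1\E\big[(Y-c)\one\{S>c\}\big]\,dc .
\]
Among compliant scores, $S^*$ maximizes the integrand at every $c$. So it is a least-squares score. Any least-squares score $S$ must then have a $(p,c)$-optimal cutoff $\one\{S>c\}$ for almost every $c\in[0,1]$, and it trivially does for $c\notin[0,1]$. Taking limits from the right and from the left shows that $\one\{S>c\}$ and $\one\{S\ge c\}$ both have $(p,c)$-optimal profiles in $K$, for every $c$.

\emph{Step 3: All agents.} Let $V$ be the rank of $S$ from the top in the population, with ties broken by independent uniform noise. Then $V$ is uniform, and $S$ is almost surely a function of $V$. So $S$ and $V$ permit the same randomized algorithms. Each rule $a_s=\one\{V\le s\}$ is a mixture of $\one\{S>c\}$ and $\one\{S\ge c\}$ for some $c$. Its profile therefore lies in $K$ and is $p$-efficient. By Lemma \ref{lem:weights}, it is $\alpha$-efficient for every $\alpha$.

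Thus Lemma \ref{lem:obey} applies, for every positive $\alpha$, with $R=R_\alpha$. Here $W(c)$ is the largest gain of a compliant binary algorithm. Part (a) of the lemma gives every agent an optimal algorithm based on $S$ that complies and is at least as good as every compliant algorithm. Part (b) gives the uniqueness claim. \qed

\subsection{Proof of Corollaries \ref{cor:class} and \ref{cor:frontier}}
For Corollary \ref{cor:class}, apply Theorem \ref{thm:main} to the regulation consisting of all comparisons that every member of $M$ satisfies.

For Corollary \ref{cor:frontier}, both sets of error pairs are convex and compact. (For algorithms based on $S$, use weak-$*$ compactness.) By Theorem \ref{thm:main}, $\alpha\cdot e$ has the same minimum over the two sets for every positive $\alpha$, and hence for every nonnegative $\alpha$. So the sets coincide after adding $\R^2_+$, and they have the same Pareto frontier. \qed

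\section{Proofs for Sections 4 and 5}

\subsection{Proof of Proposition \ref{prop:limits}}
All groups have equal size. Parts (a) and (b) use utilitarian agents with thresholds $0.6$ and $0.4$. Under any garbling, the first accepts only when the posterior mean is at least $0.6$, and then the second accepts too. So at every covariate value, the second must accept with at least the probability of the first.

(a) Let $X$ take four values, with distribution $(.35,.05,.25,.35)$ in group $r$ and $(.25,.15,.35,.25)$ in group $b$. Let the risks be $(1,.5,.5,0)$ in both groups. Statistical parity requires $a_1+a_4=a_2+a_3$. At threshold $0.6$, the gains from accepting the four values are $(.12,-.01,-.03,-.18)$, and the unique regulated optimum is $(1,1,0,0)$. At threshold $0.4$ they are $(.18,.01,.03,-.12)$, and the unique regulated optimum is $(1,0,1,0)$. The required ordering fails at the second value.

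(b) Each group has base rate $1/2$ and its own covariate values, distributed as follows:
\[
\begin{array}{lccc}
\toprule
&\text{Group 1}&\text{Group 2}&\text{Group 3}\\
\midrule
\text{Given }Y=0&(.2,.4,.4)&(.2,.8)&(.1,.9)\\
\text{Given }Y=1&(.7,.2,.1)&(.8,.2)&(.9,.1)\\
\bottomrule
\end{array}
\]
Write $\mathrm{TP}_g$ and $\mathrm{FP}_g$ for true and false positive rates, and require $\mathrm{TP}_3=\mathrm{TP}_1$ and $\mathrm{FP}_3=\mathrm{FP}_2$. With $\eta=c/(1-c)$, the regulated agent maximizes
\[
(2\,\mathrm{TP}_1-\eta\,\mathrm{FP}_1)+(\mathrm{TP}_2-2\eta\,\mathrm{FP}_2).
\]
If we ignore feasibility in group 3, the unique optimum has $(\mathrm{FP}_2,\mathrm{TP}_1)=(.2,.7)$ at $c=0.6$ and $(.2,.9)$ at $c=0.4$. Both pairs are feasible in group 3. They require acceptance probabilities $(.7625,.1375)$ and $(.9875,.1125)$, respectively. The required ordering fails at the second value.

(c) Let $X$ be uniform on $\{r_1,r_2,b_1,b_2\}$, where the letter is the group. Let $Y$ take its first value at $r_1$, its second at $b_1$, and its third at $b_2$. At $r_2$ it has distribution $(.6,.2,.2)$. Agent A's gains from acceptance under the three outcomes are $(3,-1,-3)$, and agent B's are $(3,-3,-1)$. Both gain $1$ on average at $r_2$. Under statistical parity, A's unique optimum accepts $\{r_1,b_1\}$ and B's accepts $\{r_1,b_2\}$. A garbling that replaces the regulation for both must determine both decisions. It therefore identifies $b_1$, where A accepts and B rejects. But then A strictly prefers to reject $b_1$. \qed

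\subsection{Proof of Theorem \ref{thm:many}}
Call a set of binary algorithms a \emph{chain} if it is totally ordered pointwise.

\begin{lemma}\label{lem:chain}
Let $C$ be a chain containing both constants. There is a garbling $V$ satisfying the hypotheses of Lemma \ref{lem:obey} such that each $a_s$ lies in the closed convex hull of $C$, and $W(c)$ is at least the gain of every member of $C$.
\end{lemma}

\begin{proof}
The closure of $C$ is a chain, on which $a\mapsto\E_\alpha[a]$ is strictly increasing. Let $R$ be the concave envelope of the compact set of points $(\E_\alpha[a],\E_\alpha[aY])$, for $a$ in this closure. The set of $s$ at which a member attains $(s,R(s))$ is closed and contains $0$ and $1$. On each complementary interval, $R$ is affine. Let $a_s$ be the attaining member on this set, and interpolate linearly elsewhere.

Each function $s\mapsto a_s(x)$ is nondecreasing from $0$ to $1$. It is continuous because $\E_\alpha[a_s]=s$. Let $V$ have this distribution function given $X=x$.
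\end{proof}

\emph{Part (a).} We find compliant algorithms, one optimal for each threshold with at most one exception, that form a chain. We then add the constants and apply Lemmas \ref{lem:chain} and \ref{lem:obey}. The exceptional threshold is covered by continuity of the value in $c$.

After a nonzero rescaling, the regulation restricts the vector $\gamma_g=\E_g[a(X)\phi(Y)]$, where $\phi\equiv1$ or $\phi(y)=y-c_0$ for some $c_0\in\R$. The permitted set $L$ is closed, and it is closed under coordinatewise maxima and minima because each comparison is. In each group, fix an ordering of covariate values by decreasing risk. A \emph{top rule} accepts in that order, and is identified with its vector $q$ of acceptance rates.

If $\phi\equiv1$, every threshold agent has an optimum among the compliant top rules, and these form a compact lattice.

Suppose next that $\phi(y)=y-c_0$ and $c>c_0$. The gain is $\sum_g\alpha_g(\gamma_g-(c-c_0)q_g)$. Rejecting everyone in the groups with $\gamma_g<0$ raises it, and preserves compliance because $0\in L$. Among top rules with $q_g\le\PP(m(X)>c_0\mid G=g)$, the quantity $\gamma_g$ increases strictly from zero to its maximum. Such a rule attains each nonnegative $\gamma_g$ with the smallest possible $q_g$. So there is an optimum among the compliant top rules below $\one\{m(X)>c_0\}$, and these form a compact lattice. For $c<c_0$, apply the same argument to $1-a$ and $1-Y$. This gives an optimum in the lattice of compliant top rules above $\one\{m(X)\ge c_0\}$.

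On any of these lattices, the gain $f_c(q)$ is additive across groups. If $q$ and $q'$ are optimal for $c<c'$, then
\[
0\ \ge\ f_c(q\vee q')+f_{c'}(q\wedge q')-f_c(q)-f_{c'}(q')=(c'-c)\,\alpha\cdot(q'-q\wedge q'),
\]
so $q'\le q$. The optima for thresholds above $c_0$ lie below those for thresholds below $c_0$. Hence the optima form a chain.

\emph{Part (b).} We may replace $M$ by its closed convex hull, which leaves $\Delta_\lambda(M)$ unchanged. Write $\bar z(a)=\sum_g\alpha_gz_g(a)$ and $\theta_c=(-c,1)$. For each $g$, let $K^g$ be the intersection of all comparative half-spaces that contain the pairs $(z_g(a),\bar z(a))$, $a\in M$. This is a comparative set. Because inequalities on one coordinate are allowed, its projections are exactly $\{z_g(a):a\in M\}$ and $\{\bar z(a):a\in M\}$. Let $R_g$ be the upper boundary of the first.

Apply Lemma \ref{lem:monotone} to $K^g$ with weights $(1/n,1-1/n)$, for each $n\ge2$. Choose a countable dense set $\Gamma$ of thresholds that are generic for all $g$ and $n$, and at which $\theta_c\cdot\bar z$ has a unique maximizer $\bar z(a^c)$ over the second projection. Let $(y^{g,n}(c),w^{g,n}(c))$ be the optimum in $K^g$. It is at least as good as $(z_g(a^c),\bar z(a^c))$, while $\theta_c\cdot w^{g,n}(c)\le\theta_c\cdot\bar z(a^c)$. It follows that
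\[
\theta_c\cdot y^{g,n}(c)\ge\theta_c\cdot z_g(a^c)\qquad\text{and}\qquad w^{g,n}(c)\to\bar z(a^c).
\]
Pass to a subsequence along which $y^{g,n}(c)\to y_g(c)$ for all $g$ and all $c\in\Gamma$. Then $(y_g(c),\bar z(a^c))\in K^g$. By Lemma \ref{lem:monotone}, $y_g(c)=(q_g(c),R_g(q_g(c)))$ with $q_g(c)$ nonincreasing.

Take $U$ from Lemma \ref{lem:rank}, and let $b^c=\one\{U\le q_G(c)\}$. These algorithms form a chain, and $b^c$ has profile $(y_g(c))_g$. Its gain at $c$ is at least $\theta_c\cdot\bar z(a^c)$, the largest gain available in $M$.

Fix $\lambda$. Every $a\in M$ satisfies
\[
\Big|e_g^\lambda(a)-\sum_{g'}\alpha_{g'}e_{g'}^\lambda(a)\Big|\le(1-\alpha_g)\Delta_\lambda(M).
\]
This is a pair of comparative inequalities in $(z_g,\bar z)$, so it holds throughout $K^g$. Thus, for every $g$, the error $e_g^\lambda(b^c)$ is within $(1-\alpha_g)\Delta_\lambda(M)$ of the same number, $\sum_{g'}\alpha_{g'}e_{g'}^\lambda(a^c)$. The triangle inequality gives the bound in the theorem for $b^c$. The constants satisfy that bound too, and it is preserved by mixtures and limits.

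Add the constants to the chain and apply Lemma \ref{lem:chain}. The resulting $W(c)$ is at least the largest gain in $M$ for $c\in\Gamma$, and for all $c$ by continuity. Lemma \ref{lem:obey} completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:blind}}
Let $\Delta_g^x$ be the change in group $g$'s error from accepting rather than rejecting at $x$. Let $P$ be the Pareto frontier of the compliant error pairs, with endpoints $e^r$ and $e^b$, which are best for $r$ and for $b$. The permitted error pairs form a lattice, so they include the rectangle spanned by $e^r$ and $e^b$.

If $e^r=e^b$, let $a^r=a^b$ attain this point. Otherwise, the other points of $P$ are interior to the rectangle. No feasible pair can Pareto-dominate such a point, since a small step toward it would comply. So $P$ is an arc of the unconstrained Pareto frontier. That frontier is traced by switching, one at a time, the values $x$ at which the groups prefer different decisions (LLMO, Proposition 2).

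In either case there are algorithms $a^r,a^b$ attaining $e^r,e^b$ with two properties. Every point of $P$ is attained by an algorithm lying pointwise between them. And at each $x$, moving from $a^r(x)$ toward $a^b(x)$ weakly hurts $r$ and helps $b$. All algorithms between $a^r$ and $a^b$ therefore have errors in the rectangle, and comply.

Let $\underline a=\min\{a^r,a^b\}$ and $\overline a=\max\{a^r,a^b\}$. At $x$, the garbling recommends acceptance with probability $\underline a(x)$, recommends rejection with probability $1-\overline a(x)$, and otherwise reveals $x$. We have
\[
\sum_x\underline a(x)\Delta_r^x\le\sum_xa^b(x)\Delta_r^x\le0,\qquad
\sum_x(1-\overline a(x))\Delta_r^x\ge\sum_x(1-a^b(x))\Delta_r^x\ge0 .
\]
In each pair, the first inequality holds because the move toward $a^b$ hurts $r$. The second holds because $a^b$ is no worse for $r$ than either constant. Hence following both recommendations is optimal for group $r$. By symmetry it is optimal for group $b$, and so for every agent. The algorithms that follow the recommendations are exactly those between $a^r$ and $a^b$. They all comply, and they attain every point of $P$. \qed

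\end{document}
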